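\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Cospectral graphs and edge-disjoint spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seymour asked how the maximum number $\tau(G)$ of edge-disjoint spanning trees of a graph is related to its eigenvalues. Earlier answers are sufficient conditions on individual eigenvalues. We study how much the entire spectrum can tell. For every $d\ge3$, we construct a single family of cospectral $d$-regular graphs in which $\tau$ takes every value from $1$ to $\lfloor d/2\rfloor$, and the vertex and edge connectivity take all their possible values. This also answers a question of Haemers. The spectrum does determine $\tau$ within a factor $O((n/d)^2)$ for $d$-regular graphs of order $n$, and this dependence on $n/d$ is best possible. Finally, in every degree $d\ge3$ there are cospectral graphs at the two opposite ends of Cheeger's inequality. We give applications to rigidity and nowhere-zero flows.
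\end{abstract}

\section{Introduction}
Graphs are finite and simple unless they are called multigraphs. We write $\tau(G)$ for the \textit{spanning tree packing number} of $G$, the largest size of a family of edge-disjoint spanning trees, and $\kappa(G)$ and $\kappa'(G)$ for the vertex and edge connectivity. The theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tu} gives
\begin{equation}\label{eq:nwt}
\lfloor\kappa'(G)/2\rfloor\le\tau(G)\le\kappa'(G).
\end{equation}
Let $\lambda_2(G)$ be the second largest eigenvalue of the adjacency matrix $A(G)$, and let $\mu(G)$ be the second smallest eigenvalue of the Laplacian matrix $L(G)$. Graphs are \textit{cospectral} if their adjacency matrices have the same spectrum. For $d$-regular graphs this is equivalent to having the same Laplacian spectrum, and $\mu=d-\lambda_2$.

By the Matrix-Tree Theorem, the Laplacian spectrum determines the number of spanning trees. Seymour raised the corresponding question for packings.

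\begin{prob}[Seymour, see \cite{CW}]\label{prob:S}
How is $\tau(G)$ related to the eigenvalues of a connected graph $G$?
\end{prob}

Cioab\u{a} and Wong~\cite{CW} gave the first answer, in terms of $\lambda_2$. After work of Gu et al.~\cite{GLLY}, Liu et al.~\cite{LHGL} proved their conjecture that a $d$-regular graph with $d\ge2k\ge4$ satisfies
\begin{equation}\label{eq:cw}
\mu(G)>\frac{2k-1}{d+1}\quad\Longrightarrow\quad\tau(G)\ge k.
\end{equation}
This is essentially the best condition on $\mu$~\cite{COP}. Fan, Gu and Lin~\cite{FGL} found a tight condition on the spectral radius, and that line of work continues in \cite{GW,WLYL}. These results leave open whether the remaining eigenvalues determine $\tau$, or at least approximate it.

The closest negative result is due to Haemers~\cite{H1}. He constructed cospectral regular pairs with $\kappa$ equal to $2k$ and $k+1$, and pairs whose edge connectivities differ by one and are at least $6$. He left open the cases $\kappa\le2$ and $\kappa'\le5$, and asked in particular whether the spectrum recognizes regular graphs with $\kappa=1$ or $\kappa'=1$. More recently he noted how few counterexamples to spectral characterizations are known for cubic graphs~\cite{H2}. Our first theorem settles these cases and applies in every degree.

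\begin{thm}\label{thm:1}
Let $d\ge3$, and let $H_1,\dots,H_s$ be any connected $d$-regular graphs. There are pairwise cospectral connected $d$-regular graphs $G_0,G_1,\dots,G_s$ such that $\kappa(G_0)=\kappa'(G_0)=d$ and $\tau(G_0)=\lfloor d/2\rfloor$, while for $1\le j\le s$,
$$\kappa(G_j)=\kappa(H_j),\qquad\kappa'(G_j)=\kappa'(H_j),$$
and $\tau(G_j)=\tau(H_j)$ whenever $\tau(H_j)<d/2$.
\end{thm}

For $1\le k<d/2$, take $2k+1$ copies of $K_{d+1}$, delete a matching of size $k$ from each, and restore regularity by putting one edge between every two copies (cf.~\cite{COP}). Each copy is $(d-1)$-edge-connected, and contracting the copies gives $K_{2k+1}$. So this graph has $\tau=k$. Hence one spectrum is compatible with all the values $\tau=1,\dots,\lfloor d/2\rfloor$, and no $d$-regular graph other than $K_{d+1}$ has a larger value. Likewise, a $d$-connected graph can be cospectral with a graph that has a cut vertex or, for odd $d$, a bridge.

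For dense graphs the spectrum is more informative, and we find the exact order of its error.

\begin{thm}\label{thm:2}
\textup{(i)} If $G$ is a connected $d$-regular graph of order $n$ with $d\ge3$, then
$$\tfrac14\min\{d,\,d\mu(G)\}\le\tau(G)\le\min\{d,\,432n^2\mu(G)/d\}.$$
Hence every $G'$ cospectral with $G$ has $\tau(G')/\tau(G)\le1728\min\{d,(n/d)^2\}$.

\textup{(ii)} For every $m\ge2$ and all sufficiently large $d$, there are cospectral connected $d$-regular graphs $G,G'$ of order $2md$ with $\tau(G')/\tau(G)\ge m^2/44$.
\end{thm}

Thus, as a function of $n/d$, the best approximation to $\tau$ that can be computed from the whole spectrum is already given, up to a constant, by $\mu$ alone. Large gaps also occur in small explicit graphs.

\begin{thm}\label{thm:3}
Let $s\ge2$.

\textup{(i)} There are connected graphs $X,X'$ of order $12s+4$ with the same Laplacian spectrum such that $\tau(X)=1$ and $\tau(X')\ge\lfloor s/2\rfloor$.

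\textup{(ii)} If $k\ge1$ and $d\ge k(24s+6)$, there are cospectral connected $d$-regular graphs $G,G'$ of order $(24s+8)d$ with
$$\mu(G)\ge\frac{k}{d+2},\qquad\tau(G)\le2k,\qquad\tau(G')\ge\lfloor ks/2\rfloor.$$
\end{thm}

Since $\tau\le n/2$ always, the gap in (i) has the largest possible order. Taking $s$ maximal in (ii) shows that, a constant factor below the threshold in \eqref{eq:cw}, the whole spectrum may fail to distinguish $\tau\le2k$ from $\tau=\Omega(d)$.

Our method also applies to the best known relation between eigenvalues and cuts. Let $\partial S$ be the set of edges leaving $S\subseteq V(G)$, and let $h(G)=\min\{|\partial S|/|S|:0<|S|\le n/2\}$. For $d$-regular graphs, Cheeger's inequality~\cite{AM,Mo} reads
\begin{equation}\label{eq:ch}
\mu(G)/2\le h(G)\le\sqrt{2d\mu(G)}.
\end{equation}
Higher eigenvalues sometimes improve the upper bound~\cite{KL}, and Abiad et al.~\cite{Ab} recently showed that cospectral regular graphs can have different values of $h$. We show that the difference can be as large as \eqref{eq:ch} allows.

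\begin{thm}\label{thm:4}
For every $d\ge3$ there are $c,C>0$ with the following property. For every $\varepsilon>0$ there are cospectral connected $d$-regular graphs $G,G'$, with common value $\mu\le\varepsilon$, such that
$$h(G)\le C\mu\qquad\text{and}\qquad h(G')\ge c\sqrt\mu.$$
\end{thm}

The theorems are proved in Sections 2--4. Section 5 contains applications, and Section 6 describes what remains open.

\section{Proof of Theorem~\ref{thm:1}}
Let $B$ be a graph whose oriented edges carry \textit{voltages} in a finite group $\Gamma$, opposite orientations carrying inverse elements. A right action of $\Gamma$ on a finite set $\Omega$ defines a \textit{cover} of $B$. Its vertex set is $V(B)\times\Omega$, and $(u,\omega)$ is adjacent to $(v,\omega g)$ whenever $uv$ has voltage $g$. If $B$ is $d$-regular, so is the cover. The next lemma is the graph form of Sunada's theorem~\cite{Su}.

\begin{lem}\label{lem:sun}
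If every element of $\Gamma$ has the same number of fixed points in two actions, then the two covers are cospectral.
\end{lem}
\begin{proof}
The number of closed walks of length $k$ in a cover is the sum, over closed walks of length $k$ in $B$, of the number of fixed points of the product of their voltages. So all powers of the two adjacency matrices have equal traces.
\end{proof}

We use the Heisenberg group, whose almost conjugate subgroups were exploited by Brooks, Gornet and Gustafson~\cite{BGG}. Let $p$ be a prime, $q=p^2$ and $\Omega=\F_q^2$. Let $\Gamma=\F_q^3$ with the product
$$(x,b,c)(x',b',c')=(x+x',\,b+b',\,c+c'+x'b).$$
For $a\in\F_q$, the \textit{action of type $a$} is
$$(y,z)\cdot(x,b,c)=(y+b,\ z+xy+ax^p+c).$$
It is a right action because $x\mapsto x^p$ is additive. The elements $(0,b,c)$ act as translations, so it is transitive.

\begin{lem}\label{lem:heis}
For any voltages in $\Gamma$, the covers of all types are cospectral. In each of them, $(v,y,z)\mapsto(v,y,z+c)$ is an automorphism for every $c\in\F_q$.
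\end{lem}
\begin{proof}
The element $(x,b,c)$ has $q$ fixed points if $b=0$ and $x\ne0$. It has $q^2$ if it is the identity, and none otherwise. These numbers do not depend on $a$, so Lemma~\ref{lem:sun} applies. Translation of $z$ commutes with every action.
\end{proof}

\begin{lem}\label{lem:gen}
Let $E$ be a finite set and let $p$ be sufficiently large. There are $x_e\in\F_q$ $(e\in E)$ with the following property. If $\nu,\nu'\in\{-3,\dots,3\}^E$ form a matrix with a $2\times2$ minor equal to $\pm1$, then $\sum\nu_ex_e$ and $\sum\nu'_ex_e$ are linearly independent over $\F_p$.
\end{lem}
\begin{proof}
Identify $\F_q$ with $\F_p^2$ and choose the $x_e$ at random. For a given pair $\nu,\nu'$, the determinant of the two sums is a nonzero quadratic polynomial in the coordinates of the $x_e$. It vanishes with probability at most $2/p$, and there are at most $7^{2|E|}$ pairs.
\end{proof}

We now construct the graphs. Choose $v_j\in V(H_j)$ such that $Q_j=H_j-v_j$ is connected. If $H_j$ is not complete, we also require that $v_j\notin S_j\cup T_j$, where $T_j$ is a minimum separator and $S_j$ is a component of $H_j-T_j$. This is possible: $H_j[S_j\cup T_j]$ is connected, so we can extend a spanning tree of it to a spanning tree of $H_j$ and take a new leaf.

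Let $B_0$ be the Cartesian product of $K_{d-1}$ and a long cycle. It is $d$-regular, and it is $d$-connected~\cite{Sa}. Choose vertices $u_1,\dots,u_s$ at pairwise distance at least $3$. Choose also disjoint connected subgraphs $D_1,\dots,D_d$ that avoid the $u_j$, each with at least four edges outside a spanning tree. Five consecutive copies of $K_{d-1}$ will do for each $D_k$.

Form $B$ by replacing every $u_j$ with $Q_j$, and matching the $d$ neighbors of $u_j$ to the $d$ neighbors of $v_j$. Then $B$ is $d$-regular. Call the remaining vertices of $B_0$, and the vertices over them in a cover, \textit{core vertices}. Every core vertex has at most one neighbor outside the core.

Take a large prime $p\ge d$ and distinct $a_0,\dots,a_s\in\F_q$. Assign voltages as follows.
\begin{itemize}
\item In each $D_k$, four edges outside a spanning tree receive $(0,b,c)$, where $(b,c)$ runs over an $\F_p$-basis of $\F_q^2$. This makes the preimage of $D_k$ connected in every cover.
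\item Each edge $e$ of $Q_j$ is oriented and receives $(x_e,0,-a_jx_e^p)$, where the $x_e$ come from Lemma~\ref{lem:gen} with $E=E(Q_j)$.
\item All other edges receive the identity.
\end{itemize}
Let $G_i$ be the cover of type $a_i$. By Lemma~\ref{lem:heis}, $G_0,\dots,G_s$ are cospectral.

In $G_i$, an edge over $e\in E(Q_j)$ preserves $y$ and adds
\begin{equation}\label{eq:shift}
x_ey+(a_i-a_j)x_e^p
\end{equation}
to $z$. For $i=j$ and $y=0$ this is zero. So $G_j$ contains $q$ disjoint copies of $Q_j$, which we call \textit{special}; $G_0$ has none. Let $U$ be the set of vertices of $G_i$ that are neither core vertices nor in special copies. Each special copy has edges only to the core. Write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$.

The first half of the next proof is the atom argument of Mader~\cite{Ma} and Watkins~\cite{Wa}.

\begin{lem}\label{lem:U}
Every nonempty $S\subseteq U$ satisfies $|N(S)|\ge d$.
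\end{lem}
\begin{proof}
Choose a nonempty $S\subseteq U$ with $|N(S)|$ minimum and, subject to this, with $|S|$ minimum. Suppose that $|N(S)|<d$. Then $|S|\ge2$ and $G_i[S]$ is connected. Every $w\in N(S)$ has at least two neighbors in $S$, since deleting its only neighbor from $S$ would not increase $|N(S)|$. Hence $N(S)$ contains no core vertex. So $S\cup N(S)$ lies over a single $Q_j$, the coordinate $y$ is constant on it, and $i\ne j$ or $y\ne0$. Also $N(S)\neq\emptyset$, because every vertex of $U$ has a path to the core.

Let $S'$ be the image of $S$ under $z\mapsto z+c$ with $c\ne0$, and suppose that $S\cap S'\ne\emptyset$. By submodularity,
$$|N(S\cap S')|+|N(S\cup S')|\le2|N(S)|.$$
Both $S\cap S'$ and $S\cup S'$ are nonempty subsets of $U$, so the choice of $S$ forces $S'=S$. Then $N(S)$ is invariant under a permutation whose orbits all have size $p\ge d$, a contradiction. Thus $S$ is disjoint from its translates, and the projection $\pi\colon G_i\to B$ is injective on $S$.

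Let $u$ be a leaf of a spanning tree $R$ of $G_i[S]$. Since $d\ge3$, it has two neighbors $w_1,w_2$ other than its neighbor in $R$. For $k=1,2$, there is a cycle $Z_k$ consisting of $uw_k$, a path in $R$ and, if $w_k\notin S$, one more edge from $w_k$ to $S\setminus\{u\}$. Let $\nu_k\in\mathbb Z^{E(Q_j)}$ record the signed number of times that $\pi(Z_k)$ traverses each edge. Its entries have absolute value at most $3$.

No vertex of $Z_1\cup Z_2$ other than $u$ projects to $\pi(u)$. Therefore $\pi(uw_k)$ is traversed once by $\pi(Z_k)$ and never by $\pi(Z_{3-k})$. By Lemma~\ref{lem:gen}, the elements $X_k=\sum_e(\nu_k)_ex_e$ span $\F_q$ over $\F_p$. Since $Z_k$ is closed, \eqref{eq:shift} shows that $X_1$ and $X_2$ are roots of the $\F_p$-linear polynomial $yX+(a_i-a_j)X^p$. This polynomial is nonzero and has degree at most $p$, so it cannot vanish on all $p^2$ elements of $\F_q$.
\end{proof}

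Let $\pi_0\colon V(G_i)\to V(B_0)$ be the projection to $B$ followed by the collapse of each $Q_j$ to $u_j$.

\begin{lem}\label{lem:core}
If $T\subseteq V(G_i)$ and $|\pi_0(T)|<d$, then all core vertices outside $T$ lie in one component of $G_i-T$.
\end{lem}
\begin{proof}
Some $D_k$ avoids $\pi_0(T)$, and its preimage is connected. Suppose that $\pi_0(v)\notin\pi_0(T)$. There is a path from $\pi_0(v)$ to $D_k$ in $B_0-\pi_0(T)$. Since each $Q_j$ is connected, this path lifts to a walk in $G_i-T$ from $v$ to the preimage of $D_k$. Any other core vertex outside $T$ has $d$ neighbors with distinct images under $\pi_0$, so it is adjacent to such a vertex $v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:1}]
By Lemmas~\ref{lem:U} and \ref{lem:core}, we have the following.
\begin{quote}
$(*)$ If $|T|<d$, then one component of $G_i-T$ contains all core vertices outside $T$, and every other component lies in a special copy.
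\end{quote}
In particular, every $G_i$ is connected and $G_0$ is $d$-connected. By \eqref{eq:nwt} and an edge count, $\tau(G_0)=\lfloor d/2\rfloor$. Now fix $j\ge1$. We identify a subset of a special copy with the corresponding subset of $H_j-v_j$.

\textit{Vertex connectivity.} If $H_j$ is not complete, a copy of $T_j$ separates a copy of $S_j$ from the core. Hence $\kappa(G_j)\le\kappa(H_j)$ in all cases. If the inequality were strict, $(*)$ would give a nonempty set $S$ in a special copy with
$$|N_{H_j}(S)|\le|N_{G_j}(S)|<\kappa(H_j).$$
Then $S\cup N_{H_j}(S)=V(H_j)$. Each of the $d$ neighbors of $v_j$ either lies in $N_{G_j}(S)$, or lies in $S$ and has its own core neighbor. Thus $|N_{G_j}(S)|\ge d$, a contradiction.

\textit{Edge connectivity.} A subset of a special copy has equally large edge boundaries in $G_j$ and in $H_j$. So $\kappa'(G_j)\le\kappa'(H_j)$. Conversely, consider a cut $\partial S$ with fewer than $d$ edges. Let $T$ and $T'$ be the sets of ends of these edges outside and inside $S$, respectively. Some core vertex avoids $T\cup T'$, and by symmetry we may assume that it is not in $S$. Since $S$ is a union of components of $G_j-T$, $(*)$ shows that $S$ lies in the union of the special copies. Hence $|\partial S|\ge\kappa'(H_j)$.

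\textit{Spanning trees.} Let $W$ be the union of the special copies, and let $G'=G_j-W$. If $T\subseteq V(G')$ and $|T|<d-1$, then $|\pi_0(T\cup W)|<d$. Since $U$ has no edges to $W$, Lemmas~\ref{lem:U} and \ref{lem:core} show that $G'-T$ is connected. Thus $G'$ is $(d-1)$-connected, and $\tau(G')\ge\lfloor(d-1)/2\rfloor$.

The contraction $G_j/G'$ consists of $q$ copies of $H_j$ sharing one vertex, so its packing number is $\tau(H_j)$. Contraction does not decrease $\tau$. Also, a spanning tree of $G'$ and a spanning tree of $G_j/G'$ together form a spanning tree of $G_j$. Therefore
$$\min\{\lfloor(d-1)/2\rfloor,\tau(H_j)\}\le\tau(G_j)\le\tau(H_j),$$
and the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:2} and \ref{thm:3}}
Estimates of the following type for fixed edge connectivity arise in the study of minimum algebraic connectivity; see~\cite{AG}. We need one that is uniform in $\kappa'$.

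\begin{lem}\label{lem:upper}
A connected $d$-regular graph $G$ of order $n\ge2$ satisfies $\kappa'(G)\le432n^2\mu(G)/d$.
\end{lem}
\begin{proof}
Let $x$ be a unit eigenvector of $L(G)$ for $\mu=\mu(G)$. Its entries sum to zero, so $\ell=\max x_v-\min x_v\ge n^{-1/2}$. Put
$$E_v=\sum_{w\sim v}(x_v-x_w)^2,\qquad t_v=2\sqrt{E_v/d},\qquad I_v=[x_v-t_v,x_v+t_v].$$
Then $\sum_vE_v=2\mu$, and $x_w\in I_v$ for at least $3d/4$ neighbors $w$ of $v$.

Choose disjoint intervals $I_{v_1},\dots,I_{v_r}$ greedily in order of decreasing length. Then $r\le4n/(3d)$, and the concentric intervals of three times the length cover every $x_v$. By the Cauchy--Schwarz inequality, their total length is at most $12\sqrt{2r\mu/d}\le17\sqrt{r\mu/\kappa'}$.

The uncovered part of $[\min x_v,\max x_v]$ consists of fewer than $r$ gaps, of lengths $g_1,g_2,\dots$. Each gap is crossed by at least $\kappa'$ edges. Hence $\kappa'\sum g_i^2\le\mu$, and $\sum g_i\le\sqrt{r\mu/\kappa'}$. Altogether,
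$$\frac1n\le\ell^2\le\frac{324r\mu}{\kappa'}\le\frac{432n\mu}{d\kappa'}.\qedhere$$
\end{proof}

The next lemma turns multigraphs into regular simple graphs. It uses truncation, whose effect on the spectrum was found by Zhang, Chen and Chen~\cite{ZCC} and applied to cospectral cubic graphs in~\cite{H2}.

\begin{lem}\label{lem:trunc}
Let $X$ be a connected loopless multigraph on $m\ge2$ vertices with maximum degree at most $d/2$. There is a $d$-regular graph $Y$ of order $2md$, whose spectrum depends only on $d$ and the Laplacian spectrum of $X$, such that
$$\kappa'(X)\le\kappa'(Y)\le2\kappa'(X)\qquad\text{and}\qquad\mu(Y)\ge\frac{\mu(X)}{d+2}.$$
\end{lem}
\begin{proof}
The matrix $W=dI-L(X)$ has nonnegative integer entries, row sums $d$, and diagonal entries at least $d/2$. Let $Z$ be the bipartite multigraph with vertices $v^0,v^1$ for $v\in V(X)$, and with $W_{uv}$ edges between $u^0$ and $v^1$. Its eigenvalues are $\pm(d-\theta)$, where $\theta\in[0,d]$ runs over the Laplacian eigenvalues of $X$.

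The vertices of $Y$ are the half-edges of $Z$, two being adjacent if they share a vertex or an edge. Thus each vertex of $Z$ becomes a clique $K_d$, and $Y$ is simple and $d$-regular. A cut of $Y$ has at least $d/2\ge\kappa'(X)$ edges if it splits a clique or separates the cliques of some $v^0$ and $v^1$. The other cuts correspond to the cuts of $X$ and have twice their size. This gives the bounds on $\kappa'(Y)$.

Let $M$ be the incidence matrix of vertices and half-edges of $Z$. Let $F$ be the permutation matrix exchanging the two halves of each edge. Then
$$A(Y)=M^TM-I+F,\qquad MM^T=dI,\qquad MFM^T=A(Z).$$
The inverse of $(\lambda+1)I-F$ is $((\lambda+1)I+F)/(\lambda^2+2\lambda)$. So Sylvester's determinant identity gives
$$\det(\lambda I-A(Y))=(\lambda^2+2\lambda)^{md-2m}\det\big((d-(d-\lambda)(\lambda+2))I-A(Z)\big).$$
This determines the spectrum of $Y$. If $\lambda=\lambda_2(Y)>0$, it shows that $(d-\lambda)(\lambda+2)\ge d-\lambda_2(Z)=\mu(X)$. If $\lambda_2(Y)\le0$, then $\mu(Y)\ge d\ge\mu(X)$. In both cases the last assertion follows.
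\end{proof}

The nested matrices in the next proof are a special case of the construction of Soules~\cite{So}.

\begin{lem}\label{lem:path}
For every $m\ge2$ there are an even integer $w>0$ and connected loopless multigraphs $X,X'$ on $m$ vertices, with the same Laplacian spectrum, such that $\kappa'(X)\le11w/m^2$ and $\kappa'(X')\ge w$.
\end{lem}
\begin{proof}
Let $P_m$ be the path $1,2,\dots,m$. The matrix $L(P_m)+m^{-3}L(K_m)$ is positive semidefinite with kernel spanned by the all-ones vector $\mathbf1$. Its off-diagonal entries are negative, and those on the path are less than $-1$. Its second smallest eigenvalue is $2-2\cos(\pi/m)+m^{-2}<11/m^2$.

Approximate an orthogonal eigenbasis of $\mathbf1^\perp$ by rational vectors in $\mathbf1^\perp$, and apply Gram--Schmidt without normalizing. Approximate the nonzero eigenvalues by rationals. This gives a rational symmetric matrix $L'$ with all the properties above and with rational eigenvalues $0=\theta_1<\theta_2\le\dots\le\theta_m$.

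For $2\le j\le m$, let $\Pi_j$ be the orthogonal projection onto the vectors with sum zero that are supported on $\{j-1,\dots,m\}$. It equals the Laplacian of the complete graph on that set, divided by the size of the set. The ranges of the $\Pi_j$ are nested and have dimensions $m-1,\dots,1$. Therefore
$$L=\sum_{j=2}^m(\theta_j-\theta_{j-1})\Pi_j$$
has eigenvalues $\theta_1,\dots,\theta_m$. It is rational, has zero row sums and negative off-diagonal entries, and satisfies $L_{11}<\theta_2<11/m^2$. Let $w$ be an even common denominator of $L$ and $L'$. The multigraphs with Laplacians $wL$ and $wL'$ are as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
(i) The upper bound follows from \eqref{eq:nwt} and Lemma~\ref{lem:upper}. For the lower bound, put $k=\lfloor\frac12\min\{d,d\mu\}\rfloor$. If $k\ge2$, then $\tau(G)\ge k$ by \eqref{eq:cw}. Otherwise $\min\{d,d\mu\}<4$ and $\tau(G)\ge1$.

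A graph $G'$ cospectral with $G$ is connected and $d$-regular, with the same $n$ and $\mu$. The ratio $\tau(G')/\tau(G)$ is always at most $d$. It is at most $4$ if $\mu\ge1$, and at most $1728(n/d)^2$ if $\mu<1$.

(ii) Apply Lemma~\ref{lem:trunc} to the multigraphs of Lemma~\ref{lem:path}, for any $d$ at least twice their maximum degrees. By \eqref{eq:nwt}, the resulting cospectral graphs satisfy $\tau(G)\le22w/m^2$ and $\tau(G')\ge w/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:3}]
Write $\nabla$ for the join. If $H$ and $H'$ have orders $a$ and $b$, then the Laplacian eigenvalues of $H\nabla H'$ are $0$ and $a+b$, together with those of $H$ increased by $b$ and those of $H'$ increased by $a$, one zero being omitted from each.

Put $t=2s$ and consider the disjoint unions
\begin{align*}
X_0&=K_1\cup K_t\cup(K_{t+1}\nabla\, tK_1)\cup K_{s,s}\cup(K_{t+1}\nabla\,2K_s),\\
X_0'&=K_{t+1}\cup(K_t\nabla\,(t+1)K_1)\cup2K_s\cup(K_{t+1}\nabla K_{s,s}).
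\end{align*}
Writing multiplicities as exponents, the terms of $X_0$ other than $K_1$ have the nonzero Laplacian eigenvalues
\begin{gather*}
\{t^{t-1}\},\quad\{(t+1)^{t-1},(2t+1)^{t+1}\},\quad\{s^{t-2},t\},\\
\{t+1,\,(t+s+1)^{t-2},\,(2t+1)^{t+1}\}.
\end{gather*}
The terms of $X_0'$ have
$$\{(t+1)^t\},\quad\{t^t,(2t+1)^t\},\quad\{s^{t-2}\},\quad\{(t+s+1)^{t-2},(2t+1)^{t+2}\}.$$
The two multisets agree, and both graphs have five components. So $X=K_1\nabla X_0$ and $X'=K_1\nabla X_0'$ have the same Laplacian spectrum, with order $12s+4$ and $\mu=1$.

The graph $X$ has a vertex of degree one, so $\kappa'(X)=\tau(X)=1$. The graph $X'$ has minimum degree $s$. Let $S$ be a nonempty set that avoids its dominating vertex. Then $|\partial S|\ge|S|$, and $|\partial S|\ge|S|(s+1-|S|)\ge s$ when $|S|\le s$. Hence $\kappa'(X')=s$, which proves (i).

For (ii), replace each edge of $X$ and $X'$ by $k$ parallel edges. The maximum degree becomes $k(12s+3)\le d/2$, the edge connectivities become $k$ and $ks$, and $\mu$ becomes $k$. Now apply Lemma~\ref{lem:trunc} and \eqref{eq:nwt}.
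\end{proof}

\section{Proof of Theorem~\ref{thm:4}}
The idea of removing the coordinate cuts of a noisy hypercube by passing to a quotient is due to Khot and Vishnoi~\cite{KV}. We arrange two cospectral quotients, exactly one of which keeps such a cut.

Fix a rational $0<\varepsilon<1$. A \textit{noisy pair} $(\eta,\eta')$ in $\{\pm1\}^\Omega$ consists of a uniform $\eta$ and a vector $\eta'$ obtained by flipping each coordinate independently with probability $\varepsilon/2$. Let $t(\eta,\eta')$ be the transition probability. The form
$$\mathcal S(f,g)=\E f(\eta)g(\eta')=\sum_{I\subseteq\Omega}(1-\varepsilon)^{|I|}\hat f(I)\hat g(I)$$
is symmetric and positive semidefinite. We use the Majority Is Stablest theorem in the following form.

\begin{thm}[Mossel, O'Donnell and Oleszkiewicz {\cite[Theorem 4.4]{MOO}}]\label{thm:moo}
For every $\delta>0$ there are $k,\sigma>0$, depending only on $\varepsilon$ and $\delta$, such that the following holds. Suppose that $f\colon\{\pm1\}^\Omega\to[0,1]$ satisfies
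$$\sum_{I\ni\omega,\ |I|\le k}\hat f(I)^2\le\sigma\qquad\text{for all }\omega\in\Omega.$$
Then $\mathcal S(f,f)\le\Pr(X>\theta,\,Y>\theta)+\delta$, where $X,Y$ are standard jointly Gaussian variables with correlation $1-\varepsilon$, and $\Pr(X>\theta)=\E f$.
\end{thm}

\begin{lem}\label{lem:noise}
There is $p_0=p_0(\varepsilon)$ with the following property. Let $f\colon\{\pm1\}^\Omega\to[0,1]$ have mean $\alpha$ and be invariant under a group of coordinate permutations whose orbits all have size at least $p_0$. Then
$$\alpha-\mathcal S(f,f)\ge\frac{\sqrt\varepsilon}{20}\min\{\alpha,1-\alpha\}.$$
\end{lem}
\begin{proof}
Replacing $f$ by $1-f$ changes neither side, so assume that $\alpha\le1/2$. The hypercontractive inequality~\cite[Chapter 9]{OD} gives
$$\mathcal S(f,f)\le\|f\|_{2-\varepsilon}^2\le\alpha^{1+\varepsilon/2}.$$
This is at most $\alpha/2$ when $\alpha\le\alpha_0:=4^{-1/\varepsilon}$. So assume that $\alpha>\alpha_0$, and take $\delta=0.02\alpha_0\sqrt\varepsilon$ in Theorem~\ref{thm:moo}. The sums in that theorem are constant on orbits and add up to at most $k$. Each is therefore at most $k/p_0$, and the theorem applies if $p_0\ge k/\sigma$.

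Since $\theta\ge0$, the log-concavity of the Gaussian tail gives
$$\Pr(\theta<X\le\theta+\sqrt\varepsilon)\ge\alpha\Pr(|X|\le\sqrt\varepsilon)\ge0.48\,\alpha\sqrt\varepsilon.$$
Write $Y=(1-\varepsilon)X+\sqrt{2\varepsilon-\varepsilon^2}\,Z$, where $Z$ is standard Gaussian and independent of $X$. If the event above occurs and $Z\le-1$, then $Y\le\theta$. As $\Pr(Z\le-1)>0.15$, we get $\Pr(X>\theta,\,Y\le\theta)\ge0.07\alpha\sqrt\varepsilon$. Subtracting $\delta$ completes the proof.
\end{proof}

To reach degree $d$, we use the standard device of replacing vertices by expanders.

\begin{lem}\label{lem:cloud}
For $d\ge3$ there is $C_1=C_1(d)$ such that, for all large even $M$, some graph $F$ has the following properties. It has $dM$ vertices of degree $d-1$, called terminals, and all other vertices have degree $d$. Its order is at most $(d+2)dM/2$. Every $S\subseteq V(F)$ satisfies $\min\{|S|,|V(F)\setminus S|\}\le C_1|\partial S|$.
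\end{lem}
\begin{proof}
By~\cite{Bo}, there is a $d$-regular graph $H$ of order $M$ with $h(H)\ge c_0(d)>0$. Replace each edge $uv$ by a copy of $K_{d+1}$ with two disjoint edges $ab$ and $a'b'$ deleted, and add the edges $ua$ and $vb$. The vertices $a',b'$ are the terminals.

Given $S$, put $S_0=S\cap V(H)$. After complementing if necessary, $|S_0|\le M/2$, and so $|S_0|\le|\partial S|/c_0$. A copy that meets $S$ is either incident with an edge of $\partial S$, or replaces an edge with both ends in $S_0$. Hence $|S|\le|S_0|+(d+1)(|\partial S|+d|S_0|/2)$, which gives $C_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:4}]
We may assume that $\varepsilon<1$ is rational. Take $\Gamma$ and $\Omega$ from Section 2 with $p\ge p_0(\varepsilon)$. Let $\Gamma$ act on $\{\pm1\}^\Omega$ by $(\xi g)_{\omega g}=\xi_\omega$, using the action of type $0$ on $\Omega$. Then $t(\xi g,\xi'g)=t(\xi,\xi')$.

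Choose a large even $M$ such that all the numbers
$$w(\xi,\xi',g)=dM\,t(\xi g,\xi')/|\Gamma|$$
are integers. Their sum over $\xi',g$ is $dM$, and so is their sum over $\xi,g$. Take a copy $F_{i,\xi}$ of $F$ for each $i\in\{0,1\}$ and $\xi\in\{\pm1\}^\Omega$, with identity voltages. For every triple $(\xi,\xi',g)$, add $w(\xi,\xi',g)$ \textit{outer edges} with voltage $g$ from terminals of $F_{0,\xi}$ to terminals of $F_{1,\xi'}$, using each terminal once. The result is a $d$-regular graph. Let $G$ and $G'$ be its covers of types $0$ and $1$. They are cospectral by Lemma~\ref{lem:heis}.

Each cover consists of copies of $F$, which we call \textit{clouds} and index by $(i,\xi,\omega)$. If its order is $n$, it has between $n/(d+2)$ and $n/2$ outer edges.

We describe a uniformly random outer edge in either cover. It joins $(0,\xi,\omega)$ to $(1,\xi',\omega g)$, where $\xi,\omega,g$ are independent and uniform, and $\xi'$ has law $t(\xi g,\cdot)$. Put $o=(0,0)\in\Omega$ and write $\omega=o\gamma$ with $\gamma\in\Gamma$ uniform. Set $\gamma'=\gamma g$, $\eta=\xi\gamma^{-1}$ and $\eta'=\xi'\gamma'^{-1}$. Then $\gamma$ and $\gamma'$ are independent and uniform, and $(\eta,\eta')$ is a noisy pair independent of them. The edge joins $(0,\eta\gamma,o\gamma)$ to $(1,\eta'\gamma',o\gamma')$.

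Let $S^*$ be a union of clouds with $|S^*|=\alpha n$. Define
$$f_i(\eta)=\Pr_\gamma\big[\text{the cloud }(i,\eta\gamma,o\gamma)\text{ lies in }S^*\big],\qquad f=\frac{f_0+f_1}2.$$
Then $\E f=\alpha$, and $f$ is invariant under the stabilizer of $o$ in the action that defines the cover. The fraction of outer edges that lie in $\partial S^*$ is
\begin{equation}\label{eq:frac}
\E f_0+\E f_1-2\mathcal S(f_0,f_1)\ \ge\ 2\big(\alpha-\mathcal S(f,f)\big),
\end{equation}
because $\mathcal S(f_0-f_1,f_0-f_1)\ge0$.

In $G$, let $S^*$ consist of the clouds with $\xi_\omega=1$. Then $\alpha=1/2$, and each $f_i$ is the indicator of $\eta_o=1$. So the left side of \eqref{eq:frac} equals $\varepsilon/2$, and
$$h(G)\le\varepsilon/2.$$

In $G'$, the stabilizer of $o$ is $\{(x,0,-x^p):x\in\F_q\}$. It permutes the coordinates by $(y,z)\mapsto(y,z+xy-x^p)$. For fixed $y$, the $\F_p$-linear map $x\mapsto xy-x^p$ has at most $p$ zeros. Hence all orbits have size at least $p$. By Lemma~\ref{lem:noise} and \eqref{eq:frac}, every union of clouds in $G'$ satisfies
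\begin{equation}\label{eq:star}
|\partial S^*|\ge\frac{\sqrt\varepsilon}{10(d+2)}\min\{|S^*|,\,n-|S^*|\}.
\end{equation}

Now let $S\subseteq V(G')$ with $|S|\le n/2$. Let $S^*$ be the union of the clouds that have at least half of their vertices in $S$. By Lemma~\ref{lem:cloud}, $|S\triangle S^*|\le C_1|\partial S|$. So \eqref{eq:star} yields
$$(1+dC_1)|\partial S|\ge|\partial S^*|\ge\frac{\sqrt\varepsilon}{10(d+2)}\big(|S|-C_1|\partial S|\big).$$
Thus $h(G')\ge c\sqrt\varepsilon$ for some $c=c(d)>0$. In particular $G'$ is connected, and hence so is $G$.

Finally, apply the upper bound in \eqref{eq:ch} to $G'$ and the lower bound to $G$. This gives $c^2\varepsilon/(2d)\le\mu\le\varepsilon$. Therefore $h(G)\le d\mu/c^2$ and $h(G')\ge c\sqrt\mu$.
\end{proof}

\section{Some applications}
Fan, Gu and Lin~\cite{FGL} derived sufficient spectral conditions for rigidity and for nowhere-zero flows from tree packings. Theorem~\ref{thm:1} shows that such conditions cannot be turned into characterizations, even for regular graphs.

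We need graphs with small separators. Delete a matching of size $k$ from $K_{d+1}$, and join its $2k$ ends to a new vertex. For odd $d$, take two such graphs with $2k=d-1$ and join their new vertices by a bridge. For even $d\ge4$, take one with $2k=2$ and one with $2k=d-2$, and identify their new vertices. In both cases we obtain a connected $d$-regular graph with a cut vertex.

\subsection{Rigidity}
A graph is body-bar rigid in $\mathbb R^r$ exactly when $\tau\ge r(r+1)/2$~\cite{Tay}. For generic bar-joint frameworks with $r\ge2$, every $r(r+1)$-connected graph is rigid in $\mathbb R^r$~\cite{Vi}, and a graph with a cut vertex is not. Applying Theorem~\ref{thm:1} to a graph with $\tau=1$ and a graph with a cut vertex gives the following.

\begin{pro}
Let $r\ge2$ and $d\ge r(r+1)$. Some $d$-regular graph that is both body-bar rigid and bar-joint rigid in $\mathbb R^r$ is cospectral with a graph that is not body-bar rigid, and with a graph that is not bar-joint rigid.
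\end{pro}

\subsection{Nowhere-zero flows}
Every $6$-edge-connected graph has a nowhere-zero $3$-flow~\cite{LTWZ}, while a graph with a bridge has no nowhere-zero flow. So Theorem~\ref{thm:1} gives the following.

\begin{pro}
For every odd $d\ge7$ there are cospectral connected $d$-regular graphs of which one has a nowhere-zero $3$-flow and the other has no nowhere-zero flow at all.
\end{pro}

\section{Concluding remarks}
For $n>d\ge3$, let $R(n,d)$ be the largest ratio $\tau(G')/\tau(G)$ over cospectral connected $d$-regular graphs of order at most $n$. Theorem~\ref{thm:2}(i) and Theorem~\ref{thm:3}(ii) give absolute constants $c,C>0$ such that
$$c\min\{d,\,n/d\}\le R(n,d)\le C\min\{d,\,(n/d)^2\}.$$
The upper bound has the right order when $d\le\sqrt n$. By Theorem~\ref{thm:2}(ii), it also has the right order when $d$ is sufficiently large in terms of $n/d$. We have not determined $R(n,d)$ between these two ranges. In particular, we only know that $\max_dR(n,d)$ has order between $n^{1/2}$ and $n^{2/3}$.

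\begin{prob}
Is $R(n,d)=\Theta(\min\{d,(n/d)^2\})$ for all $n$ and $d$?
\end{prob}

By Lemma~\ref{lem:trunc}, a positive answer would follow from a version of Lemma~\ref{lem:path} with $w=\Theta(m^2)$ and maximum degree $O(m^2)$.

The graphs in Theorem~\ref{thm:4} are very large compared with $1/\mu$, which suggests a second question.

\begin{prob}
How large can $h(G')/h(G)$ be for cospectral connected cubic graphs of order $n$?
\end{prob}

\end{document}
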